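\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Topological recursion for orbifold Hurwitz cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbifold Hurwitz numbers are the zero-dimensional members of a family of cycles on $\Mbar_{g,n}$, obtained by letting some of the branch points move. We prove that the whole family is computed, in the Chow groups, by a residue recursion on the $r$-Lambert curve. In this recursion double ramification cycles take the place of the pair of pants. Its zero-dimensional part is the recursion of Eynard and Orantin. The theorem allows all stationary descendants and all primary orbifold insertions on $\bP^1[r]$, with no genericity assumption. We also show that the recursion produces symmetric cycle-valued differentials on general spectral curves.
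\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Bouchard, Hern\'andez Serrano, Liu and Mulase \cite{BHLM}, and independently Do, Leigh and Norbury \cite{DLN}, proved that the Hurwitz numbers of the orbifold $\bP^1[r]$ satisfy the Eynard--Orantin recursion \cite{EO} on the $r$-Lambert curve
\[
x=ze^{-z^r},\qquad y=z^r .
\]
The case $r=1$ is the Bouchard--Mari\~no conjecture, settled in \cite{EMS}. The result has since been extended to completed cycles \cite{DKPS}, to double Hurwitz numbers \cite{BDKLM}, and to large families of hypergeometric tau functions \cite{ACEH,BDKS2}. Recent work treats leaky \cite{HK} and $b$-deformed \cite{CDO} variants.

These are theorems about numbers. A Hurwitz number is obtained by fixing every branch point of a cover. If only some of them are fixed, the source curves sweep out a cycle of positive dimension in $\Mbar_{g,n}$. Such \emph{Hurwitz cycles} were studied by Faber and Pandharipande \cite{FP} and, in genus $0$, by Bertram, Cavalieri and Markwig \cite{BCM}. We show that the $r$-Lambert curve computes the virtual orbifold Hurwitz cycles in every dimension, up to rational equivalence. To our knowledge, no such recursion was known in positive dimension.

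The proof does not use an ELSV formula. It rests on one linear equivalence of divisors on the space of relative stable maps.

\subsection{Main results}

Put $A_{g,n}=A_*(\Mbar_{g,n})\otimes\bC$. We regard $\Mbar_{0,1}$ and $\Mbar_{0,2}$ as points, and we always follow a gluing map by stabilization. Thus gluing $\Mbar_{0,1}$ to a marked point forgets that point, and gluing $\Mbar_{0,2}$ renames it.

Consider connected genus $g$ stable maps to $\bP^1[r]$ relative to $\infty$, with labeled poles of orders $\mu=(\mu_1,\dots,\mu_n)$. Let $\epsilon$ be the morphism to $\Mbar_{g,n}$ that remembers only the source curve and its poles. Let $\pt$ be the class of a non-stacky point, and let $e_j$, $0<j<r$, be the unit of the twisted sector of age $j/r$. Write $\tau_k(\gamma)=\psi^k\,\mathrm{ev}^*\gamma$ at an interior marked point. The \emph{orbifold Hurwitz cycle} is
\begin{equation}\label{eq:H}
H_g(\mu)=\epsilon_*\Big(\exp\Big(\sum_{k=1}^p t_k\tau_k(\pt)+\sum_{j=1}^{r-1}s_j\tau_0(e_j)\Big)\cap\big[\Mbar_g(\bP^1[r],\mu)\big]^{\rm vir}\Big)\in A_{g,n},
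\end{equation}
where each factor of the exponential occupies its own marked point. It is a polynomial in $s$ and $t$ (Lemma~\ref{lem:finite}).

The basic case is $s=0$, $p=1$, $t_1=1$. Each insertion $\tau_1(\pt)$ fixes one simple branch point. The $k$-dimensional part of $H_g(\mu)$ is then the virtual cycle of covers with $k$ moving branch points, and the degree of the zero-dimensional part is the orbifold Hurwitz number of \cite{BHLM}.

We define the free energies and two polynomials by
\[
F_{g,n}=\sum_{\mu\in\bZ_+^n}H_g(\mu)\prod_{i=1}^n x_i^{\mu_i},\qquad
P(y)=\sum_{k=1}^p t_k\frac{y^k}{k!},\qquad
Q(z)=\sum_{d\ge1} d\,H_0(d)\big|_{t=0}\,z^d .
\]
The polynomial $Q$ is monic of degree $r$. Every monic polynomial of degree $r$ vanishing at $0$ occurs for some $s$, and $s=0$ gives $z^r$. The spectral curve is
\begin{equation}\label{eq:curve}
x=e^X=z\,e^{-P(Q(z))},\qquad y=Q(z),\qquad B(z_1,z_2)=\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
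\end{equation}
We write
\[
\Delta(z)=1-zQ'(z)P'(Q(z)),\qquad D=\frac{d}{dX}=\frac{z}{\Delta(z)}\frac{d}{dz}.
\]
Set $W_{g,n}=D_1\cdots D_nF_{g,n}$, with the exception $W_{0,2}=B/(dX_1dX_2)$. We shall see that $W_{0,1}=y$.

The double ramification cycle is polynomial in its weights \cite{JPPZ,Pi,Sp}. We can therefore substitute differential operators for the variables of
\[
V_{h,m}(a_1,\dots,a_m)=\DR_h\Big(-\sum a_i,\,a_1,\dots,a_m\Big)\in A_{h,m+1}[a_1,\dots,a_m].
\]

Let $I=\{1,\dots,n\}$. A \emph{star} of type $(g,n)$ has a central vertex of genus $h$, carrying the leg $0$ and $m\ge0$ edges. These edges end at outer vertices. An outer vertex $v$ has a genus $g_v$, a nonempty set $E_v$ of edges, and a set $I_v$ of legs, where
\[
I=\bigsqcup_v I_v,\qquad g=h+\sum_v(g_v+|E_v|-1).
\]
An outer vertex of genus $0$ without legs is a \emph{disk} if $|E_v|=1$, and a \emph{loop} if $|E_v|=2$. The star is \emph{stable} if the central vertex is stable after the edges to disks are deleted. Attach a variable $u_e$ to each edge, and define
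\begin{equation}\label{eq:R}
R_{g,n}(z;z_I)=\sum_{\Gamma\ \rm stable}\frac{1}{|\Aut\Gamma|}\,(\gl_\Gamma)_*
\Big[V_{h,m}(D_{u_1},\dots,D_{u_m})\prod_v W_{g_v,|E_v|+|I_v|}(u_{E_v},z_{I_v})\Big]_{u_e=z}.
\end{equation}
Here the classes are multiplied by the exterior product, and $\gl_\Gamma$ is the gluing map to $\Mbar_{g,n+1}$. At a loop we replace $W_{0,2}$ by $W_{0,2}-xx'/(x-x')^2$, which is regular on the diagonal.

Since $\DR_h$ has codimension $h$, a star with more than $h$ disks contributes zero, and the sum is finite. By stability, it involves only those $W_{g',n'}$ with $2g'-2+n'<2g-1+n$.

\begin{thm}\label{thm:main}
Let $r,p\ge1$, and let $s_j,t_k$ be complex numbers with $t_p\ne0$. For $2g-2+n>0$, the free energy $F_{g,n}$ is the expansion of an $A_{g,n}$-valued rational function of $z_1,\dots,z_n$, whose only poles in $(\bP^1)^n$ are along $\Delta(z_i)=0$. For $2g-1+n>0$ we have, in $A_{g,n+1}$,
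\begin{equation}\label{eq:TR}
W_{g,n+1}(z_0,z_I)\,dX(z_0)=-\sum_{dX(a)=0}\ \Res_{z=a}\ K(z_0,z)\,R_{g,n}(z;z_I)\,dX(z),
\end{equation}
where the kernel is
\[
K(z_0,z)=\sum_{j\ge0}\psi_0^{\,j}\Big(\frac{d}{dy(z)}\Big)^{j}\,\frac{B(z_0,z)}{dy(z)} .
\]
\end{thm}

\begin{prop}\label{prop:zero}
The zero-dimensional part of \eqref{eq:TR} is the generalized topological recursion of \cite{ABDKS}. If the zeros of $dX$ are simple, it is the Eynard--Orantin recursion.
\end{prop}

\begin{rem}
In dimension zero, the basic case is thus the main theorem of \cite{BHLM}. General $P$ and $Q$ give the recursion for double Hurwitz numbers with completed cycles \cite{DKPS,BDKLM,BDKS2}.
\end{rem}

\begin{rem}
The numerical recursion already attaches classes on $\Mbar_{g,n}$ to a spectral curve \cite{DOSS}. For the $r$-Lambert curve they are the Hurwitz--Hodge classes of \cite{JPT}. In positive dimension the resulting cycles differ from the Hurwitz cycles; see Section~\ref{sect:example}.
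\end{rem}

Formula \eqref{eq:TR} uses only the local behavior of $dX$, $dy$ and $B$, because an undifferentiated $y$ never contributes to \eqref{eq:R} (Section~\ref{sect:vertex}). It singles out one marked point, so its consistency on other curves requires proof.

\begin{thm}\label{thm:sym}
Let $dX$ and $dy$ be meromorphic forms on a Riemann surface, and let $B$ be a symmetric bidifferential whose only pole is a double pole on the diagonal with biresidue $1$. Suppose that $dX$ has finitely many zeros, and that $dy$ is holomorphic and nonzero at each of them. Then \eqref{eq:TR} defines functions $W_{g,n}$ that are invariant under simultaneous permutations of the variables and the marked points.
\end{thm}

\begin{rem}
We use several ideas from earlier work. The expression of a $\psi$-class at a pole by boundary divisors goes back to Ionel \cite{Io}, and was developed for double ramification cycles in \cite{BSSZ}. These cycles are used as differential operators in the quantum hierarchies of Buryak and Rossi \cite{BR}. Writing a topological recursion with $d/dy$ in place of the deck transformation is due to \cite{ABDKS}.
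\end{rem}

\subsection{Outline}

Section~\ref{sect:cycles} collects the facts we need about relative stable maps. Section~\ref{sect:psi} proves the divisor relation and computes its Laplace transform. Section~\ref{sect:vertex} establishes two vanishing properties of $V_{h,m}$. Theorem~\ref{thm:main} and Proposition~\ref{prop:zero} are proved in Section~\ref{sect:TR}, and Theorem~\ref{thm:sym} in Section~\ref{sect:sym}.

\section{The orbifold Hurwitz cycles}\label{sect:cycles}

\subsection{Relative stable maps}

We use the following standard identities of Chow classes. A \emph{tube} is $\bP^1$ relative to $0$ and $\infty$. A \emph{cylinder} is a totally ramified genus $0$ cover of a tube without interior markings. A cylinder of degree $c$ counts $1/c$.

\begin{enumerate}
\item[(G1)] When the target breaks at a non-stacky point, the virtual class is a sum over bipartite graphs $\Gamma$. Each term is the glued product of the virtual classes of the two sides, with weight $\prod_e c_e/|\Aut\Gamma|$, where the $c_e$ are the contact orders \cite{Li,AF}. The same formula, with rubber maps on one side, describes the divisor on which the target is expanded at $\infty$ \cite{Li,GV}.
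\item[(G2)] For a rigid target, the virtual class of disconnected maps pushes forward to the product of the virtual classes of the connected components \cite{AF}.
\item[(G3)] The rubber virtual class with an interior marking is the push-forward of the tube virtual class with $\tau_0(\pt)$ at that marking \cite{MP}.
\end{enumerate}

The next lemma is proved in cohomology in \cite[Lemma~2.3]{BSSZ}. We need it in the Chow groups.

\begin{lem}\label{lem:rubber}
Allow interior markings without insertions, and components of degree $0$.
\begin{enumerate}
\item The virtual class of connected maps to a tube pushes forward to zero in the moduli space of curves, except for cylinders.
\item Push the virtual class of possibly disconnected rubber maps to the product of the moduli spaces of its components. The result vanishes unless exactly one component is not a cylinder. In that case it is the double ramification cycle of this component, times $1/c$ for each cylinder of degree $c$.
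\end{enumerate}
\end{lem}

\begin{proof}
Let $T\in A_{h,m}$ be the class in (1), and break the tube in two. By (G1) and (G2), $T=2T+T'$. Every term of $T'$ contains at least two pieces that are not cylinders, each with a smaller value of $2h-2+m$. Hence $T=0$ by induction.

For (2), add a marking with a $\psi$-class to a component that is not a cylinder. By the dilaton equation, this multiplies the push-forward by a positive integer. Now apply (G3), (G2) and (1).
\end{proof}

\begin{lem}\label{lem:finite}
Each $H_g(\mu)$ is a polynomial in $s$ and $t$. The coefficient in $F_{g,n}$ of each monomial in $t$ is a polynomial in $x_1,\dots,x_n$. The same holds in the variables $z_1,\dots,z_n$.
\end{lem}

\begin{proof}
The term of \eqref{eq:H} with insertions $\tau_{k_a}(\pt)$ and $\tau_0(e_{j_b})$ has dimension
\begin{equation}\label{eq:dim}
2g-2+n+\delta-\sum_a k_a,\qquad \delta=\frac{|\mu|}{r}+\sum_b\Big(1-\frac{j_b}{r}\Big)\in\bZ_{>0}.
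\end{equation}
It vanishes if this exceeds $\dim\Mbar_{g,n}$. For fixed $k_a$, this bounds both $|\mu|$ and the number of twisted markings, which proves the second claim. The third follows from \eqref{eq:curve}.

Now fix $g$ and $\mu$. Break the target into a copy of $\bP^1[r]$ carrying the twisted markings and a tube carrying the others. There are at most $|\mu|$ components over $\bP^1[r]$, and the previous bound applies to each. So $\delta$ is bounded. Since \eqref{eq:dim} must be non-negative, $\sum k_a$ is bounded as well.
\end{proof}

\subsection{The unstable geometries}

For $t=0$, the dimension \eqref{eq:dim} is zero only if $(g,n)=(0,1)$ and $\delta=1$. Thus $Q=\sum_{d\le r}q_dz^d$. The only map of degree $r$ that contributes is $w\mapsto w^r$, so $q_r=1$. For $d<r$, the map $w\mapsto w^d$ contributes a nonzero multiple of $s_d$ to $q_d$. The other terms of $q_d$ are nonconstant monomials in the $s_j$ with $j>d$. This proves the assertions about $Q$ in the introduction.

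By the degeneration just used, the zero-dimensional part of $H_g(\mu)$ is a connected stationary invariant of the tube, with weight $q_d$ for each zero of order $d$. The Gromov--Witten/Hurwitz correspondence \cite{OP} identifies it with a double Hurwitz number with completed cycles. For these numbers it is known \cite{BDKS1,BDKS2} that
\begin{equation}\label{eq:unstable}
DF_{0,1}=y,\qquad F_{0,2}=\log\frac{z_1^{-1}-z_2^{-1}}{x_1^{-1}-x_2^{-1}} .
\end{equation}
In particular,
\begin{equation}\label{eq:W02}
W_{0,2}=D_1D_2F_{0,2}+\frac{x_1x_2}{(x_1-x_2)^2}.
\end{equation}

Let $F_{0,1}[\gamma]$ be the series $F_{0,1}$ with one more insertion $\tau_0(\gamma)$.

\begin{lem}\label{lem:disk}
We have $F_{0,1}[\pt]=y$ and $F_{0,1}[1]=P(y)$. Each $F_{0,1}[e_j]$ is a polynomial in $z$ of degree less than $r$.
\end{lem}

\begin{proof}
The first formula is the divisor equation. If a dot denotes a variation at fixed $z$, then the variation of $dF_{0,1}=y\,dX$ at fixed $x$ is $\dot y\,dX-\dot X\,dy$. This gives
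\[
\frac{\partial F_{0,1}}{\partial q_d}=\frac{z^d}{d}\quad(d<r),\qquad \frac{\partial F_{0,1}}{\partial t_k}=\frac{y^{k+1}}{(k+1)!}.
\]
The first identity proves the claim about $F_{0,1}[e_j]=\partial F_{0,1}/\partial s_j$. The string equation replaces one $\tau_k(\pt)$ by $\tau_{k-1}(\pt)$, so $F_{0,1}[1]=\sum t_ky^k/k!$.
\end{proof}

\section{The Laplace transform of a divisor relation}\label{sect:psi}

In this section $2g-1+n>0$, and the poles are labeled $0,1,\dots,n$. We write $x$ and $z$ for the variables of the pole $0$, and set
\[
f=D_1\cdots D_nF_{g,n+1}(z,z_I),\qquad R=R_{g,n}(z;z_I).
\]
The \emph{Laplace transform} of a function of $(\mu_0,\mu_I)$ is its sum against $x^{\mu_0}\prod_{i\in I}\mu_ix_i^{\mu_i}$. Thus $f$ is the Laplace transform of $H_g(\mu_0,\mu_I)$.

\subsection{The expansion of $R$}

Expand $R$ in $x_I$ and then in $x$, and write $R=\sum_{c\in\bZ}R^{[c]}x^c$. By \eqref{eq:W02}, an outer vertex $W_{0,2}(u,z_i)$ splits into $D_uD_iF_{0,2}$ and $\sum_{\mu_i\ge1}\mu_i(x_i/x(u))^{\mu_i}$. We read the second term as a leg $i$ attached directly to the center with weight $-\mu_i$. Therefore
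\begin{equation}\label{eq:Rc}
R^{[c]}=\sum\frac{\prod_ec_e\prod_{i\in I}\mu_ix_i^{\mu_i}}{|\Aut|}\ \gl_*\Big(\DR_h\big(-c,-\mu_S,(c_e)_e\big)\times\prod_vH_{g_v}(c_{E_v},\mu_{I_v})\Big).
\end{equation}
The sum is over all $\mu_I$ and all stable stars with an additional set $S\subset I$ of legs on the center. The edge weights $c_e$ are positive and satisfy $\sum c_e=c+\sum_{i\in S}\mu_i$.

For $c\le0$ the stability condition is automatic. Indeed, if $S\neq\emptyset$, an unstable center forces $(g,n)=(0,1)$. If $S=\emptyset$, there are no edges, so $n=0$ and $h=g\ge1$.

\subsection{The divisor relation}

Call a node of the source curve \emph{exceptional} if it is separating, and the side containing the pole $0$ has genus $0$ and contains no other pole. The vertices of a graph $\Gamma$ in (G1), for an expansion at $\infty$, are either \emph{rigid} or \emph{rubber} vertices. All poles lie on rubber vertices, and every rubber vertex carries a pole. Let $H_\Gamma\in A_{g,n+1}$ be the term of $\Gamma$, including its weight and the insertions of \eqref{eq:H}.

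\begin{prop}\label{prop:divisor}
We have
\begin{equation}\label{eq:divisor}
\mu_0\psi_0\,H_g(\mu_0,\mu_I)=\sum_\Gamma\Big(1-\sum_{e\ \rm exceptional}\frac{\mu_0}{c_e}\Big)H_\Gamma-\mu_0\,N(\mu_0,\mu_I),
\end{equation}
where the Laplace transform of $N$ is
\begin{equation}\label{eq:N}
R^{[0]}P(y)+C\,y+\sum_{j=1}^{r-1}C_j\,F_{0,1}[e_j]
\end{equation}
for some $A_{g,n+1}$-valued series $C,C_j$ in $x_I$ alone.
\end{prop}

\begin{proof}
Let $\mathfrak B$ be the stack of predeformable maps from prestable curves to expansions of the universal pair $([\mathbb A^1/\mathbb G_m],B\mathbb G_m)$. The virtual class is the virtual pull-back of $[\mathfrak B]$, and smooth curves with unexpanded target are dense in $\mathfrak B$ \cite{ACW,AMW}. The orbifold structure lies away from $\infty$. Its only effect is to replace prestable curves by twisted curves.

The boundary of $\mathfrak B$ has two kinds of components. At the generic point of a component of the first kind, the target is unexpanded and the source has one node. At the generic point of a component of the second kind, the target has one bubble, and the nodes of the source are the edges of a graph $\Gamma$.

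Let $\Psi$ be the cotangent class of the source curve at the pole $0$. The $\mu_0$-th power of this cotangent line is the cotangent line of the expanded target at $\infty$. Hence $\mu_0\Psi$ is the divisor of expanded targets, which contributes $\sum_\Gamma H_\Gamma$.

On the stack of prestable curves, $\Psi-\epsilon^*\psi_0$ is the divisor of curves with an exceptional node. Along a component of $\mathfrak B$ of the second kind, the $c_e$-th power of the smoothing parameter of the node $e$ equals the smoothing parameter of the target, up to a unit. These components therefore contribute $\sum_\Gamma\sum_{e\ \rm exceptional}H_\Gamma/c_e$ to $\Psi-\epsilon^*\psi_0$. This proves \eqref{eq:divisor}, with $N$ the contribution of the components of the first kind.

To compute $N$, cut the exceptional node. We obtain maps from a disjoint union of two curves. One has genus $0$ and the single pole $0$. The other has genus $g$ and the poles $I$, and its branch of the node becomes the marking $0$ after stabilization. As in \cite{AGV,ABPZ}, the node is restored by requiring the two branches to have the same image in the expanded target.

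For a twisted node this condition is imposed at the stacky point. By (G2), it gives the terms $C_jF_{0,1}[e_j]$.

For an untwisted node, the two branches define a point of the blow-up of $\bP^1[r]\times\bP^1[r]$ at $(\infty,\infty)$. The condition is the proper transform of the diagonal, whose class is
\[
\pt\otimes1+1\otimes\pt-E,
\]
where $E$ is the divisor created by the blow-up. The pull-back of $E$ is a combination of boundary terms in which both branches lie in the rubber. They lie on different connected components, and neither component is a cylinder. So $E$ contributes zero by Lemma~\ref{lem:rubber}.

By (G2) and Lemma~\ref{lem:disk}, the two remaining terms are $Cy$ and $C'P(y)$. Here $C'$ is the generating series of genus $g$ cycles with poles $I$ and a retained interior marking $0$ carrying $\tau_0(\pt)$. Break off a tube at $\infty$ containing only this marking. By (G3) and Lemma~\ref{lem:rubber}(1), its component contributes a double ramification cycle, and all other components over the tube are cylinders. Comparison with \eqref{eq:Rc} gives $C'=R^{[0]}$.
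\end{proof}

\subsection{The Laplace transform}

\begin{prop}\label{prop:key}
Let
\begin{equation}\label{eq:rho}
\rho=R-\psi_0\,Df-(Dy)\,f .
\end{equation}
The coefficient of each monomial in $x_I$ in $\Delta(z)\rho$ is a Laurent polynomial in $z$ of degree at most $r$.
\end{prop}

\begin{proof}
The left-hand side of \eqref{eq:divisor} has Laplace transform $\psi_0Df$. In $H_\Gamma$ the insertions of \eqref{eq:H} must lie on rigid vertices. By Lemma~\ref{lem:rubber}, we need only the graphs in which exactly one rubber vertex $w$ is not a cylinder. The factor $1/c$ of each cylinder cancels the weight of its edge. Thus $H_\Gamma$ is given by a star with center $w$. There are three cases.

\emph{(a) The pole $0$ lies on $w$, and the star is stable.} No edge is exceptional. By \eqref{eq:Rc}, these graphs contribute $\sum_{c>0}R^{[c]}x^c$.

\emph{(b) The pole $0$ lies on $w$, and the star is unstable.} Since $2g-1+n>0$, the vertex $w$ has genus $0$, no other pole, and exactly one edge that does not end at a disk. This edge, of weight $c$, is the only exceptional one. The vertex $w$ is contracted by $\epsilon$, so its moduli space must be a point. Hence there is exactly one disk, of degree $b=\mu_0-c$. The total weight is
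\[
\Big(1-\frac{\mu_0}{c}\Big)bc=-b^2 .
\]
Since $\sum_b b^2H_0(b)x^b=Dy$, these graphs contribute $-(Dy)f$.

\emph{(c) The pole $0$ lies on a cylinder.} The edge of this cylinder is exceptional and has weight $\mu_0$. So the coefficient in \eqref{eq:divisor} vanishes unless there is a second exceptional edge. This happens exactly when the adjacent rigid vertex has genus $0$ and just one other edge, which ends at $w$. If that edge has weight $c$, the coefficient is $-\mu_0/c$. The rest of the graph is a term of $R^{[-c]}$. These graphs contribute
\[
-\sum_{c\ge1}R^{[-c]}\sum_{\mu_0\ge1}\mu_0H_0(\mu_0,c)\,x^{\mu_0}.
\]

Adding the three cases and \eqref{eq:N}, we obtain
\[
\rho=R^{[0]}\big(1+DP(y)\big)+\sum_{c\ge1}R^{[-c]}\Big(x^{-c}+\sum_{\mu\ge1}\mu H_0(\mu,c)x^{\mu}\Big)+C\,Dy+\sum_jC_j\,DF_{0,1}[e_j].
\]
Only finitely many $c$ contribute to a given monomial in $x_I$. By \eqref{eq:curve}, $1+DP(y)=D\log z$. By \eqref{eq:unstable},
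\[
x^{-c}+\sum_{\mu\ge1}\mu H_0(\mu,c)x^{\mu}=D\Big([x'^{\,c}]\log\big(1-z'/z\big)\Big),
\]
where $x'=x(z')$. This is $D$ applied to a polynomial in $1/z$. Since $\Delta D=z\,d/dz$, the claim follows from Lemma~\ref{lem:disk}.
\end{proof}

\section{Some properties of the double ramification vertex}\label{sect:vertex}

If $\pi$ forgets a marked point, then $\DR_h(a,0)=\pi^*\DR_h(a)$ and $\pi_*\pi^*=0$. Hence \emph{every disk in a nonzero term of \eqref{eq:R} is differentiated at least once}.

The second property concerns loops. Put
\[
\beta(X)=\frac{e^X}{(1-e^X)^2},\qquad \kappa(X)=\frac1{X^2}-\beta(X)=\frac1{12}-\frac{X^2}{240}+\cdots .
\]
The function attached to a loop is
\begin{equation}\label{eq:loop}
\Lambda(z,z')+\kappa(X-X'),\qquad \Lambda=DD'\log\frac{z-z'}{X-X'}.
\end{equation}
Let $\langle\,\cdot\,\rangle$ be the linear functional on polynomials in $k_1,k_2,\dots$ defined by $\langle \prod_i e^{k_iX_i}\rangle=\prod_i\kappa(X_i)$. Set
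\[
\widetilde V_{h,m}(a)=\sum_{l=0}^h\frac1{2^l\,l!}\,\gl_*\big\langle V_{h-l,m+2l}(a,k_1,-k_1,\dots,k_l,-k_l)\big\rangle,
\]
where the points of weights $k_i$ and $-k_i$ are glued together. The terms of $R_{g,0}$ in which every outer vertex is a loop carrying $\kappa$ add up to the constant $\widetilde V_{g,0}$.

\begin{lem}\label{lem:constant}
We have $\widetilde V_{g,0}=0$ in $A_{g,1}$ for all $g\ge1$.
\end{lem}

Identities of this kind, which describe the top-degree part of the double ramification polynomial, are due to Pixton and to Bae, Molcho and Pixton \cite{Pi,BMP}. We derive the case we need from \cite{BSSZ}.

\begin{proof}
Corollary~2.2 of \cite{BSSZ} states that, for $a_1a_2\neq0$,
\[
(a_1\psi_1-a_2\psi_2)\DR_g(a)=\sum_{\substack{J_1\ni1\\ J_2\ni2}}\ \sum_{m\ge1}\frac1{m!}
\Big(\sum_{\sum c_i=A}\phi(c)\prod_i c_i-\sum_{\sum c_i=-A}\phi(-c)\prod_i c_i\Big).
\]
Here $J_1\sqcup J_2$ is a partition of the markings, $A=\sum_{i\in J_1}a_i$, and $c\in\bZ_+^m$. The polynomial $\phi$ is
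\[
\phi(c)=\sum_{g_1+g_2+m-1=g}V_{g_1}(a_{J_1\setminus1},-c)\boxtimes V_{g_2}(a_{J_2\setminus2},c),
\]
where both vertices are stable and $\boxtimes$ glues them along the $m$ new points. The proof in \cite{BSSZ} uses linear equivalences of divisors and Lemma~\ref{lem:rubber}(2), so the identity holds in the Chow groups.

The function $G=\big[\phi(\partial_{X_1},\dots,\partial_{X_m})\prod_i\beta(X_i)\big]_{X_i=X}$ is rational in $e^X$, with its only pole at $e^X=1$. The two inner sums are the coefficients of $e^{AX}$ in its expansions at $e^X=0$ and $e^X=\infty$. Their difference is therefore
\[
-\Res_{X=0}e^{-AX}G\,dX .
\]
In this form both sides of the identity are polynomial in the weights.

Apply the identity in genus $g-l$ to the weights $(a,-a,k_1,-k_1,\dots,k_l,-k_l)$. Glue the $l$ pairs, apply $\langle\,\cdot\,\rangle$, and sum over $l$ with the factor $1/(2^ll!)$. The pairs lying on a single vertex turn $V$ into $\widetilde V$. A pair with $-k$ in $J_1$ and $k$ in $J_2$ multiplies $e^{-AX}$ by $e^{kX}$. It thus acts as one more edge, with $\kappa$ in place of $\beta$. Terms with $\kappa$ on every edge have no residue, so we may include them. Since $\beta+\kappa=X^{-2}$, we get
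\[
a(\psi_1+\psi_2)\widetilde V_{g,1}(-a)=-\sum_{m,g_1,g_2}\frac1{m!}\Res_{X=0}e^{-aX}\Big[\widetilde V_{g_1,m}(-\partial)\boxtimes\widetilde V_{g_2,m}(\partial)\prod_{i=1}^mX_i^{-2}\Big]_{X_i=X}dX .
\]

A term with $j$ derivatives is proportional to $a^{2m+j-1}$. Also $\widetilde V_{h,1}(0)=\pi^*\widetilde V_{h,0}$. The coefficient of $a$ therefore reads
\[
(\psi_1+\psi_2)\,\pi^*\widetilde V_{g,0}=\sum_{\substack{g_1+g_2=g\\ g_1,g_2\ge1}}\pi^*\widetilde V_{g_1,0}\boxtimes\pi^*\widetilde V_{g_2,0}.
\]
The right-hand side vanishes by induction on $g$. Since $\pi_*(\psi_1+\psi_2)=2g$, applying $\pi_*$ gives $2g\,\widetilde V_{g,0}=0$.
\end{proof}

\section{The cycle-valued topological recursion}\label{sect:TR}

\subsection{Proof of Theorem~\ref{thm:main}}

We fix $s$ and first treat $t_1,\dots,t_p$ as indeterminates. The \emph{degree} of a rational function of $z$ is its order of growth at $z=\infty$. Thus $\deg\Delta=pr$, the operator $D$ lowers degrees by at least $pr$, and
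\[
\deg Dy=r-pr\le0 .
\]
We prove the following statement by induction on $2g-2+n>0$.
\begin{itemize}
\item[$(*)$] For some $M$, the series $F_{g,n}\prod_i\Delta(z_i)^M$ is a polynomial in $t,z_1,\dots,z_n$, of degree at most $Mpr$ in each $z_i$.
\end{itemize}
Assume $(*)$ for all stable free energies entering $R=R_{g,n}$. We use the notation of Section~\ref{sect:psi}, and take the coefficient of a fixed monomial in $x_I$ throughout.

\emph{Step 1: the degree of $R$.} Split each loop as in \eqref{eq:loop}. The factors in a term of \eqref{eq:R} are of four kinds.
\begin{itemize}
\item A disk gives $D^jy$ with $j\ge1$, which has degree at most $r-pr$.
\item A stable outer vertex, or a vertex $W_{0,2}(u,z_i)$, gives a function of degree at most $-pr$. This follows from $(*)$ and from the formula for $B$, respectively.
\item The derivatives of $\Lambda$ on the diagonal have degree at most $-pr$. Indeed,
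\[
\log\frac{z'-z}{X'-X}=\log Dz+\log\Big(1+\sum_{j\ge2}\frac{D^jz}{Dz}\,\frac{(X'-X)^{j-1}}{j!}\Big),
\]
so they are polynomials without constant term in the functions $D^jz/Dz$, $j\ge2$.
\item The derivatives of $\kappa$ on the diagonal are constants.
\end{itemize}
Terms with no factor of the first three kinds occur only for $n=0$, and they cancel by Lemma~\ref{lem:constant}. Hence $\deg(R/Dy)\le0$. The same list shows that $\Delta^{M_0}R$ is a polynomial in $t$ and $z^{\pm1}$, with $M_0$ independent of the monomial in $x_I$.

\emph{Step 2: rationality.} Write $\partial_y=d/dy$. Equation \eqref{eq:rho} says that $(1+\psi_0\partial_y)f=(R-\rho)/Dy$. Since $\psi_0$ is nilpotent,
\begin{equation}\label{eq:f}
f=\sum_{j\ge0}(-\psi_0\partial_y)^j\Big(\frac{R}{Dy}-\frac{\Delta\rho}{zQ'(z)}\Big).
\end{equation}
Both fractions have degree at most $0$, by Step~1 and Proposition~\ref{prop:key}. The operator $\partial_y$ does not raise degrees. So there is an $M$, independent of the monomial in $x_I$, for which $\Delta^Mf$ is a polynomial in $t$, $z^{\pm1}$ and $1/Q'(z)$, of degree at most $Mpr$ in $z$.

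By Lemma~\ref{lem:finite}, the coefficient in $\Delta^Mf$ of each monomial in $t$ is a polynomial in $z$. The denominators $z$ and $Q'(z)$ therefore cancel. It follows that $\Delta(z)^MF_{g,n+1}(z,z_I)$ is a polynomial in $z$ of degree at most $Mpr$, with coefficients that are power series in $z_I$.

The cycles \eqref{eq:H} are equivariant under permutations of the poles, so the same statement holds for every variable. A power series of bounded degree in each variable is a polynomial. This proves $(*)$ for $F_{g,n+1}$.

\emph{Step 3: the residue formula.} Now specialize $t$, with $t_p\ne0$. Then $\Delta$ still has degree $pr$, and $(*)$ gives the first assertion of the theorem. As $f$ is regular away from the zeros of $\Delta$, including at $\infty$, the residue theorem gives
\[
df(z_0)=-\sum_{\Delta(a)=0}\Res_{z=a}B(z_0,z)f(z).
\]
The zeros of $\Delta$ are exactly the zeros of $dX$, and $zQ'(z)\ne0$ at each of them. The second fraction in \eqref{eq:f} and its $\partial_y$-derivatives are thus regular there, and do not contribute. Integrating the remaining terms by parts in $y$ gives \eqref{eq:TR} for each monomial in $x_I$. Both sides are rational in $z_I$, so the theorem follows. \qed

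\subsection{Proof of Proposition~\ref{prop:zero}}

The class $\psi_0$ is supported on the central vertex of a star, after the disks are forgotten. So only the zero-dimensional parts of the outer vertices enter the zero-dimensional part of \eqref{eq:TR}.

Let $\mathcal S(u)=\sinh(u/2)/(u/2)$, and let $\pi$ forget the points attached to disks. Theorem~1 of \cite{BSSZ}, in its version with forgotten points, states that
\[
\int\psi_0^{2h-2+m}\,\pi_*V_{h,m}(a)=[u^{2h}]\ \frac1{\mathcal S(u)}\prod_{i\ \rm kept}\mathcal S(a_iu)\prod_{i\ \rm forgotten}\big(\mathcal S(a_iu)-1\big).
\]
Hence $\sum_ju^{j+1}\int\psi_0^jR_{g,n}$ is the genus $g$ part of a sum over stable stars with the following factors. Each disk gives $u(\mathcal S(uD)-1)y$. Each other edge carries the operator $u\mathcal S(uD)$. The center gives $1/(u\mathcal S(u))$.

Since $\kappa=(\log\mathcal S)''$, the $\kappa$-parts of the loops add up to the factor
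\[
\exp\Big(\tfrac12u^2\mathcal S(u\partial_X)^2\kappa(X)\big|_{X=0}\Big)=\mathcal S(u).
\]
We may therefore use $1/u$ at the center and $\Lambda$ at the loops. After multiplication by $dX\prod dX_i$, the result is the differential $\overline{\mathcal W}^{(g)}_n$ of \cite[\S2.3]{ABDKS}, whose $x$ is our $X$. By \eqref{eq:f}, the principal parts prescribed by \eqref{eq:TR} in dimension zero are those of
\[
-\sum_{j\ge1}\Big(-d\,\frac1{dy}\Big)^j[u^j]\,\overline{\mathcal W}^{(g)}_n .
\]
This is the definition of the generalized topological recursion. By \cite[\S2.3]{ABDKS}, that recursion agrees with the Eynard--Orantin recursion when the zeros of $dX$ are simple and $dy$ is holomorphic and nonzero at them. \qed

\subsection{An example}\label{sect:example}

Take the basic case, and put $\theta=1/(1-rz^r)$. Then $Dy=\theta-1$ and $D=r\theta^2(\theta-1)\,d/d\theta$. Let $[\ast]\in A_{1,1}$ be the zero-cycle of degree $1$. Since $\pi_*\DR_1(-b,b)=b^2[\Mbar_{1,1}]$, we have
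\[
R_{1,0}=\tfrac12\Lambda(z,z)\,[\ast]+D^2y\,[\Mbar_{1,1}].
\]
The recursion and the condition $F_{1,1}(0)=0$ give
\[
F_{1,1}=\frac{r^2\theta^3-r^2\theta^2-\theta+1}{24}\,[\ast]+r(\theta^2-1)\,[\Mbar_{1,1}].
\]

The first term is the free energy found in \cite{BHLM}. The second has double poles, whereas the one-dimensional part of the integrand of \cite{JPT} produces simple poles. For $r=1$, the coefficient of $x$ in the second term is $2[\Mbar_{1,1}]$, which comes from maps with a contracted elliptic component. Thus Theorem~\ref{thm:main} concerns virtual cycles, and does not hold as stated for the closures of Hurwitz loci.

\section{General spectral curves}\label{sect:sym}

We deduce Theorem~\ref{thm:sym} from Theorem~\ref{thm:main}. The tool is the change of $B$ familiar from the numerical theory \cite{DOSS,ABCO}.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Fix $\chi>0$. Call the data \emph{solvable} if \eqref{eq:TR} has a symmetric solution for all $2g-2+n\le\chi$. We first show that solvability does not depend on $B$.

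Use the coordinate $\zeta=y-y(a)$ at each zero $a$ of $dX$. For $\alpha=(a,k)$ with $k\ge1$, let $\eta_\alpha$ equal $\zeta^{k-1}d\zeta$ near $a$ and $0$ near the other zeros. Put
\[
\xi_\alpha(z)=\Res_{z'=a}\zeta(z')^{-k}B(z,z').
\]
Then $\sum_\alpha\eta_\alpha(z)\xi_\alpha(z')$ is the Taylor expansion of $B$ in $z$. A symmetric solution is a system of finite symmetric sums
\[
W_{g,n}\prod_i dX_i=\sum_{\alpha_1,\dots,\alpha_n} F_g[\alpha_1,\dots,\alpha_n]\prod_i\xi_{\alpha_i}(z_i)
\]
such that the forms
\begin{equation}\label{eq:L}
W_{g,n+1}(z,z_I)\,dX-d\sum_{j\ge0}(-\psi_0\partial_y)^j\frac{R_{g,n}}{Dy}
\end{equation}
are regular in $z$ at every zero of $dX$.

Introduce variables $w_\alpha$, and set
\[
Z=\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\sum_{\alpha_1,\dots,\alpha_n} F_g[\alpha_1,\dots,\alpha_n]\,w_{\alpha_1}\cdots w_{\alpha_n},\qquad
J(z)=\sum_\alpha\Big(\xi_\alpha(z)\frac{\partial}{\partial w_\alpha}+\eta_\alpha(z)w_\alpha\Big).
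\]
As usual, such expressions abbreviate sums over graphs. Each $w_\alpha$ labels a marked point, products are exterior products, and a derivative acting on $w_\alpha$ glues at that point. Gluing maps commute with each other, so Wick's theorem applies.

Regularize the product $J(u_1)\cdots J(u_m)$ by subtracting, by inclusion and exclusion, all pairings with $dx\,dx'/(x-x')^2$. By Wick's theorem, the result is a sum of normally ordered products with pairings $B-dx\,dx'/(x-x')^2$. Applying it to $Z$ and dividing by $Z$ therefore produces exactly the outer vertices of \eqref{eq:R} other than disks.

Consequently the generating series of the forms \eqref{eq:L} is $Z^{-1}\mathcal L(z)Z$, up to a regular unstable term. Here $\mathcal L$ is an operator built from $J$, $dX$, $dy$ and the central vertices. Each central vertex is weighted by $\hbar^{2h-1+m'}$, where $m'$ counts its edges not ending at disks. The recursion says that the principal parts of $\mathcal L$ annihilate $Z$. The operator $\mathcal L$ depends on $B$ only through $J$.

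Replace $B$ by $B+\sum\varphi_{\alpha\beta}\,\eta_\alpha\otimes\eta_\beta$, with $\varphi$ symmetric. Then $\xi_\alpha$ becomes $\xi_\alpha+\sum_\beta\varphi_{\alpha\beta}\eta_\beta$. So $J$ becomes $e^TJe^{-T}$, where
\[
T=\frac12\sum_{\alpha,\beta}\varphi_{\alpha\beta}\frac{\partial^2}{\partial w_\alpha\partial w_\beta},
\]
and $\mathcal L$ becomes $e^T\mathcal Le^{-T}$. Hence $e^TZ$ solves the new equations. Its logarithm is a sum over connected stable graphs, and is finite at each order in $\hbar$. The graphs without legs form a constant factor, which we discard. This gives a symmetric solution for the new $B$.

We may therefore replace the curve by disjoint disks around the zeros of $dX$. We take $B=d\zeta\,d\zeta'/(\zeta-\zeta')^2$ on each disk, and $B=0$ between different disks. The recursion then decouples. Thus the data are solvable if and only if each zero of $dX$ is solvable on its own.

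For fixed $\chi$, the solvability of one zero depends only on a finite jet of $dX$ in the coordinate $\zeta$. Every such jet occurs at $z=1$ on a curve
\[
y=z,\qquad X=\log z-P(z)
\]
with a suitable nonconstant polynomial $P$ vanishing at $0$. This curve is solvable by Theorem~\ref{thm:main} with $r=1$. Hence so is its zero at $z=1$, and the theorem follows.
\end{proof}

\end{document}
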